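\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title[Ricci rigidity of the hemisphere]{Rigidity and Non-rigidity of the Hemisphere under a Lower Ricci Curvature Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hang and Wang characterized the hemisphere as the only compact $n$-manifold with $\Ric\geq n-1$ whose boundary is convex and isometric to the unit sphere. We show that the boundary need not be assumed round: sectional curvature at most $1$ and injectivity radius at least $\pi$ are enough. We also show that, for every $n\geq4$, convexity cannot be weakened to mean convexity or replaced by minimality, even when the boundary is round.
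\end{abstract}
\maketitle

\section{Introduction}

Min-Oo conjectured that a compact $n$-manifold with scalar curvature $R\geq n(n-1)$, bounded by a totally geodesic unit sphere, has to be the hemisphere $\Sp^n_+$. Brendle, Marques and Neves \cite{BMN} disproved this for all $n\geq3$. Under a lower bound for the Ricci curvature, however, the hemisphere is rigid.

\begin{theorem}[Hang--Wang \cite{HW}]\label{hw}
Let $(M^n,g)$ be compact with $\Ric\geq(n-1)g$. If $\partial M$ is convex and isometric to the unit sphere $\Sp^{n-1}$, then $M$ is isometric to $\Sp^n_+$.
\end{theorem}

Throughout the paper $M$ is smooth and connected, $\Sigma=\partial M$, and $\nu$ is the outer unit normal. We write $\Pi(X,Y)=\langle\nabla_X\nu,Y\rangle$ and $H=\tr\Pi$. The boundary is convex if $\Pi\geq0$ and mean convex if $H\geq0$.

Several extensions of Theorem \ref{hw} are known. Hang and Wang themselves treated boundaries isometric to that of a convex domain in $\Sp^n_+$. Miao and Wang \cite{MW} allowed an isometric immersion of $\Sigma$ into a sphere of any dimension, provided $\Pi$ dominates the second fundamental form of the immersion. Lai \cite{L} treated product boundaries with a round factor. Recently Ge, Lai and Zhu \cite{GLZ} showed, for $n\geq4$, sectional curvature at least $1$ and round boundary, that convexity may be exchanged for the Codazzi equation for $\Pi$. Each of these results starts from an exact model for the boundary metric. Our first theorem asks only for inequalities.

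\begin{theorem}\label{main}
Let $(M^n,g)$, $n\geq3$, be a compact Riemannian manifold with boundary $\Sigma\neq\emptyset$. Assume that
\begin{itemize}
\item $\Ric\geq(n-1)g$,
\item the induced metric on $\Sigma$ has sectional curvature at most $1$ and injectivity radius at least $\pi$,
\item $\Pi\geq0$.
\end{itemize}
Then $M$ is isometric to $\Sp^n_+$.
\end{theorem}

The second hypothesis says that each component of $\Sigma$ is a CAT(1) space. Neither the topology of $\Sigma$ nor a lower bound for its curvature is prescribed. For $n=2$ the hypothesis means that the boundary curves have length at least $2\pi$, and the statement is the form of Toponogov's theorem \cite{T} given in \cite[Theorem 4]{HW}. Theorem \ref{main} carries that theorem to all dimensions: by Klingenberg's lemma, a convex boundary with curvature at most $1$ contains a closed geodesic shorter than $2\pi$ unless $M=\Sp^n_+$. In odd dimensions we obtain a statement involving curvature alone.

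\begin{corollary}\label{odd}
Let $n\geq3$ be odd, and let $M^n$ be compact with $\Ric\geq(n-1)g$ and nonempty convex boundary. If $0<\sec_\Sigma\leq1$, then $M$ is isometric to $\Sp^n_+$.
\end{corollary}

Wang \cite{W} has conjectured that $\Ric\geq(n-1)g$ and $\Pi\geq0$ imply $|\Sigma|\leq|\Sp^{n-1}|$, with equality only for the hemisphere. We do not prove this. Since our hypothesis on $\Sigma$ forces $|\Sigma|\geq|\Sp^{n-1}|$, Theorem \ref{main} confirms the conjecture for CAT(1) boundaries.

The method applies to geodesic balls in every space form. For $c\geq0$ let $B_c$ be the geodesic ball, in the simply connected space of constant curvature $1-c^2$, whose boundary has principal curvatures $c$. Then $\partial B_c$ is a unit sphere, $B_0$ is the hemisphere and $B_1$ is the Euclidean unit ball. Theorem \ref{main} is the case $c=0$ of the next result.

\begin{theorem}\label{general}
Let $c\geq0$ and let $(M^n,g)$, $n\geq3$, be a compact Riemannian manifold with boundary $\Sigma\neq\emptyset$. Assume that
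\begin{itemize}
\item $\Ric\geq(n-1)(1-c^2)g$,
\item $\sec_\Sigma\leq1$ and $\operatorname{inj}(\Sigma)\geq\pi$,
\item $\Pi\geq c\,g|_\Sigma$.
\end{itemize}
Then $M$ is isometric to $B_c$.
\end{theorem}

We turn to the convexity hypothesis. The usual companion of a Ricci bound is a bound on $H$. The eigenvalue estimate of Reilly on which \cite{HW} rests needs only $H\geq0$, and the Euclidean analogue of Theorem \ref{hw} needs only $H\geq n-1$ (see \cite[Theorem 1.2]{MW}). One would therefore like to have Theorem \ref{hw} for mean convex boundaries. This statement is false.

\begin{theorem}\label{counter}
Let $n\geq4$. There are smooth metrics $g$ on $\Sp^n_+$, arbitrarily close to the standard metric in $C^\infty$, such that
\begin{itemize}
\item $\Ric>(n-1)g$ everywhere,
\item $g$ induces the standard metric on $\partial\Sp^n_+=\Sp^{n-1}$,
\item $H>0$ everywhere on the boundary.
\end{itemize}
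There are also smooth metrics with the first two properties and $H\equiv0$.
\end{theorem}

For $n\geq4$ this strengthens \cite[Theorem 4]{BMN} from scalar to Ricci curvature. Taking $c=\min H/(n-1)$, or any smaller $c\geq0$, we also see that $\Pi\geq c$ cannot be replaced by $H\geq(n-1)c$ in Theorem \ref{general} when $c$ is small. Our construction degenerates at $n=3$, and we leave the mean convex question in that dimension open.

The proof in \cite{HW} extends the coordinate functions of $\Sp^{n-1}$ to $M$, and a general boundary has no such functions. In Section 2 we compare instead the intrinsic and extrinsic distances on $\Sigma$. The argument combines Frankel's second variation argument \cite{F} with a two-point maximum principle of the kind Huisken \cite{Hu} used for curves. In Section 3 we deduce that $\Sigma$ is round, so that the known rigidity theorems apply. Sections 4 and 5 prove Theorem \ref{counter}. The plan of moving the boundary at first order and changing the curvature at second order comes from \cite{BMN}. It is also used in \cite{GLZ} for three dimensional examples with saddle boundary. The new point is the solution of the second order problem for the Ricci tensor, which we obtain from a Schwarzschild--de Sitter metric of negative mass.

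\section{A chord-arc inequality}

In this section and the next, $M$ satisfies the hypotheses of Theorem \ref{general}. Put $k=1-c^2\leq1$. Let $\sn$ solve $\sn''+k\sn=0$ with $\sn(0)=0$, $\sn'(0)=1$, and let $\cs=\sn'$. Then $\cs^2+k\sn^2=1$.

We use two standard consequences of $\Pi\geq0$ (see \cite{Bi,BCGS}). Any two points of $M$ are joined by a minimizing geodesic, and a geodesic of $M$ which is tangent to $\Sigma$ somewhere lies in $\Sigma$. In particular Myers' argument applies to pairs of interior points, so $\operatorname{diam}M\leq\pi/\sqrt k$ if $k>0$.

Let $\gamma:[-\ell/2,\ell/2]\to M$ be a unit speed geodesic from $x\in\Sigma$ to $y\in\Sigma$ which does not lie in $\Sigma$. It meets $\Sigma$ only at its ends, at angles $\beta_x,\beta_y\in(0,\pi/2]$. Given $\xi\in T_x\Sigma$ and $\eta\in T_y\Sigma$, let $x_\tau,y_\tau$ be the geodesics of $\Sigma$ with these initial velocities. By transversality, any vector field along $\gamma$ with end values $\xi,\eta$ comes from a variation by curves in $M$ joining $x_\tau$ to $y_\tau$. We denote their lengths by $L(\tau)$.

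\begin{lemma}\label{second}
Let $\varphi$ be a smooth function with $\varphi(\pm\ell/2)=1$. There is such a variation for which the components of $\xi$ and $\eta$ orthogonal to $\gamma'$ are unit vectors and
\[
L''(0)\leq\int(\varphi'^2-k\varphi^2)\,dt-c\left(|\xi|^2\sin\beta_x+|\eta|^2\sin\beta_y\right).
\]
If $\cs(\ell/2)>0$ and $\varphi=\cs/\cs(\ell/2)$, the integral equals $-2k\sn(\ell/2)/\cs(\ell/2)$.
\end{lemma}

\begin{proof}
By the Ricci bound there is a parallel unit field $E\perp\gamma'$ with $\int\varphi^2\sec(E,\gamma')\geq k\int\varphi^2$. Add to $\varphi E$ a field tangent to $\gamma$ so that the end values $\xi,\eta$ are tangent to $\Sigma$. The accelerations of $x_\tau$ and $y_\tau$ in $M$ are $-\Pi(\xi,\xi)\nu$ and $-\Pi(\eta,\eta)\nu$. Hence
\[
L''(0)=\int\left(\varphi'^2-\varphi^2\sec(E,\gamma')\right)dt-\Pi(\xi,\xi)\sin\beta_x-\Pi(\eta,\eta)\sin\beta_y ,
\]
which gives the inequality. The last assertion is an integration by parts.
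\end{proof}

It follows, as is well known, that $\Sigma$ is connected. Otherwise take a shortest geodesic between two components. It meets them orthogonally and has $L''(0)\geq0$. If $k\geq0$, the choice $\varphi=1$ gives $L''(0)\leq-k\ell-2c<0$. If $k<0$, the other choice gives $L''(0)\leq2\sqrt{-k}-2c<0$.

On $\Sigma\times\Sigma$ define
\[
\ell(x,y)=\operatorname{dist}_M(x,y),\qquad d(x,y)=\min\{\operatorname{dist}_\Sigma(x,y),\pi\}.
\]
In the model $B_c$ these are related by $\sn(\ell/2)=\sin(d/2)$. We show that chords of $M$ are at least as long.

\begin{proposition}\label{chord}
On $\Sigma\times\Sigma$ we have $\sn(\ell/2)\geq\sin(d/2)$.
\end{proposition}

\begin{proof}
The ratio $\sn(\ell/2)/\sin(d/2)$ is continuous and positive off the diagonal, and tends to $1$ uniformly as $d\to0$. Suppose that its infimum $\lambda_0$ is less than $1$. Then $\lambda_0>0$. Fix $\delta\in(0,\pi)$ so that the ratio is at least $(1+\lambda_0)/2$ when $0<d\leq\delta$. For $\varepsilon>0$ put
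\[
\lambda=\min_{d\geq\delta}\frac{\sn(\ell/2)-\varepsilon}{\sin(d/2)}.
\]
As $\varepsilon\to0$ we have $\lambda\to\lambda_0$. We can therefore fix $\varepsilon$ so small that the minimum is attained at a pair $(x,y)$ with $d>\delta$, and
\begin{equation}\label{eps}
\lambda>0,\qquad\lambda+\frac{\varepsilon}{\sin(\delta/2)}<1,\qquad
\varepsilon\leq\lambda\sin(\delta/2)\left(1-(\lambda+\varepsilon)^2\right).
\end{equation}
Define $\Psi$ on $[0,2\pi]$ by
\[
\sn(\Psi(r)/2)=\lambda\sin(r/2)+\varepsilon,
\]
using the increasing branch of $\sn$ through $0$. Since $\lambda+\varepsilon<1$ and $k\leq1$, the function $\Psi$ is smooth. It increases on $[0,\pi]$ and is symmetric about $\pi$. Near $(x,y)$ we have $\ell\geq\Psi(d)$, with equality at $(x,y)$.

From now on $\ell$ and $d$ denote the values at $(x,y)$, and derivatives of $\Psi$ are taken at $d$. Write $s=\sn(\ell/2)$ and $C=\cs(\ell/2)>0$. Differentiating the definition of $\Psi$ gives
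\begin{equation}\label{psi}
C\Psi'=\lambda\cos(d/2),\qquad2C\Psi''=-(s-\varepsilon)+ks\Psi'^2 .
\end{equation}
Since $s\leq\lambda+\varepsilon$,
\begin{equation}\label{angle}
C^2(1-\Psi'^2)=1-ks^2-\lambda^2+(s-\varepsilon)^2\geq c^2s^2+1-(\lambda+\varepsilon)^2>c^2s^2 .
\end{equation}
We also have $\Psi''\leq0$. This is clear if $k\leq0$. If $0<k\leq1$, then $C\leq1$, and (\ref{eps}) and (\ref{angle}) give $2C\Psi''\leq\varepsilon-s(1-\Psi'^2)\leq0$.

Let $\gamma$ be a minimizing geodesic of $M$ from $x$ to $y$. If it lay in $\Sigma$, we would have $\ell\geq d$ and so $s\geq\sin(d/2)$, contrary to (\ref{eps}). Thus the variations described above are available. Given $\xi$ and $\eta$, put
\[
b(\tau)=
\begin{cases}
\Psi\left(\operatorname{dist}_\Sigma(x_\tau,y_\tau)\right)&\text{if }d<\pi,\\
\Psi\left(\pi-\tau(|\xi|+|\eta|)\right)&\text{if }d=\pi.
\end{cases}
\]
This function is smooth near $\tau=0$, because $\operatorname{inj}(\Sigma)\geq\pi$. It satisfies $L(\tau)\geq b(\tau)$ with equality at $\tau=0$. (For $d=\pi$ use the triangle inequality and the symmetry of $\Psi$.) Hence
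\[
L'(0)=b'(0),\qquad L''(0)\geq b''(0).
\]
If $d<\pi$, let $\sigma:[-d/2,d/2]\to\Sigma$ be the minimizing geodesic of $\Sigma$ from $x$ to $y$. As $\xi,\eta$ are arbitrary, the first relation shows that at both ends the projection of $\gamma'$ to $T\Sigma$ is $\Psi'\sigma'$. If $d=\pi$, the projection is zero, and so is $\Psi'$. In either case $\beta_x=\beta_y=\beta$ with $\cos\beta=\Psi'$, and (\ref{angle}) becomes
\begin{equation}\label{beta}
C\sin\beta>c\,s .
\end{equation}

Let $N=|\xi|^2+|\eta|^2$. We claim that
\begin{equation}\label{lower}
Cb''(0)\geq-(s-\varepsilon)N+ks\left(\langle\xi,\gamma'\rangle^2+\langle\eta,\gamma'\rangle^2\right).
\end{equation}
For $d=\pi$ this is immediate from (\ref{psi}). For $d<\pi$ put $p=\langle\xi,\sigma'\rangle$ and $q=\langle\eta,\sigma'\rangle$. Let $J$ be the Jacobi field of $\Sigma$ along $\sigma$ with end values $\xi-p\sigma'$ and $\eta-q\sigma'$. At $\tau=0$ the function $\operatorname{dist}_\Sigma(x_\tau,y_\tau)$ has first derivative $q-p$, and its second derivative is the index form of $J$. Since $\sec_\Sigma\leq1$, the latter is at least
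\[
\int(|J'|^2-|J|^2)\,dt=\int|J'+J\tan t|^2\,dt-\tan(d/2)(N-p^2-q^2).
\]
Using $\Psi''\leq0\leq\Psi'$ and $(q-p)^2\leq2(p^2+q^2)$, we get
\[
b''(0)\geq2\Psi''(p^2+q^2)-\Psi'\tan(d/2)(N-p^2-q^2).
\]
Now $C\Psi'\tan(d/2)=s-\varepsilon$, $\langle\xi,\gamma'\rangle=\Psi'p$ and $\langle\eta,\gamma'\rangle=\Psi'q$. So (\ref{lower}) follows from (\ref{psi}).

Finally take the variation of Lemma \ref{second} with $\varphi=\cs/C$. It satisfies $\langle\xi,\gamma'\rangle^2+\langle\eta,\gamma'\rangle^2=N-2$, and therefore
\[
-2ks-cNC\sin\beta\geq CL''(0)\geq Cb''(0)\geq-(s-\varepsilon)N+ks(N-2).
\]
As $1-k=c^2$, this says that $\varepsilon+c(C\sin\beta-c\,s)\leq0$, which contradicts (\ref{beta}).
\end{proof}

\section{The proof of Theorem \ref{general}}

\begin{lemma}\label{round}
We have $\Pi=c\,g|_\Sigma$ and $\sec_\Sigma\equiv1$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a unit speed geodesic of $\Sigma$, and put $F(\tau,r)=\exp_{\sigma(\tau)}(-r\nu)$ for small $r\geq0$. By the Gauss lemma and the Jacobi equation, $F^*g=dr^2+G\,d\tau^2$, where
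\begin{equation}\label{fermi}
G=1-2\Pi(\sigma',\sigma')r+\left(|\nabla_{\sigma'}\nu|^2-\sec(\sigma',\nu)\right)r^2+O(r^3).
\end{equation}

Suppose first that $c>0$. The corresponding function for $B_c$ is
\[
G_0=1-2cr+(c^2-k)r^2+O(r^3).
\]
For small $d$, the chord of $B_c$ from $(0,0)$ to $(d,0)$ has $0\leq\tau\leq d$ and, except at its ends, $0<r\leq d$. Its length $\ell_0$ satisfies $\sn(\ell_0/2)=\sin(d/2)$. If $G<G_0$ held for all small $\tau$ and all small $r>0$, then $F$ would map this chord to a curve shorter than $\ell_0$ from $\sigma(0)$ to $\sigma(d)$. Proposition \ref{chord} forbids this.

Comparing the linear terms, we conclude that $\Pi(e,e)\leq c$ for every unit vector $e\in T\Sigma$, so $\Pi=c\,g|_\Sigma$. Comparing the quadratic terms now gives $\sec(e,\nu)\leq k$. For planes tangent to $\Sigma$ the Gauss equation gives $\sec=\sec_\Sigma-c^2\leq k$. Since $\Ric(e,e)\geq(n-1)k$, all these inequalities are equalities.

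Suppose next that $c=0$. By Proposition \ref{chord}, $\sigma|_{[0,\pi]}$ is minimizing in $M$. For small $\alpha>0$ the curve $F(\tau,\alpha\sin\tau)$ has length
\[
\pi-\alpha\int_0^\pi\Pi(\sigma',\sigma')\sin\tau\,d\tau+O(\alpha^2).
\]
As $\sigma$ is arbitrary and $\Pi\geq0$, it follows that $\Pi=0$. By (\ref{fermi}) the length is then
\[
\pi+\frac{\alpha^2}{2}\int_0^\pi\left(1-\sec(\sigma',\nu)\right)\sin^2\tau\,d\tau+O(\alpha^3),
\]
so the last integral is nonnegative. On the other hand, the Gauss equation gives
\[
\sec(\sigma',\nu)=\Ric(\sigma',\sigma')-\Ric_\Sigma(\sigma',\sigma')\geq(n-1)-(n-2)=1 .
\]
Hence $\Ric_\Sigma(\sigma',\sigma')=n-2$ for every $\sigma$, and $\sec_\Sigma\equiv1$.
\end{proof}

Thus $\Sigma$ is a connected spherical space form with injectivity radius at least $\pi$. It is therefore the unit sphere, and $M$ has the same boundary metric and second fundamental form as $B_c$. In this situation rigidity is known.
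\begin{itemize}
\item For $c=0$ it is Theorem \ref{hw}.
\item For $c=1$ we use Xia's theorem \cite{X}: if $\Ric\geq0$ and $\Pi\geq1$, then $\lambda_1(\Sigma)\geq n-1$, with equality only for the Euclidean unit ball.
\item For the remaining $c$ we use \cite[Theorems 1.5 and 1.6]{MW}, which after scaling contain the following statement. Suppose that $k\neq0$, that $\Ric\geq(n-1)kg$, and that $\Sigma$ is simply connected and isometrically immersed in the simply connected space form of curvature $k$, with second fundamental form $\Pi_0$ satisfying $|\Pi_0(v,v)|\leq\Pi(v,v)$. Then $M$ is isometric to a domain in the $n$-dimensional space form. In our case the domain has umbilic boundary with principal curvatures $c$, so it is $B_c$. (For $0<c<1$ one may also use \cite[Theorem 3]{HW}.)
\end{itemize}
This proves Theorems \ref{general} and \ref{main}.

\begin{proof}[Proof of Corollary \ref{odd}]
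By the theorems of Synge and Klingenberg \cite{K}, a closed orientable even dimensional manifold with $0<\sec\leq1$ has injectivity radius at least $\pi$. So Theorem \ref{main} applies if $M$ is orientable. Otherwise it applies to the orientable double cover. That is impossible, since every isometry of $\Sp^n_+$ fixes the pole.
\end{proof}

\section{A singular solution of the linearized problem}

From now on $n\geq4$ and $g_0$ is the standard metric of $\Sp^n$. We write $t=x_{n+1}$, $\Sp^n_+=\{t\geq0\}$ and $\Sigma=\{t=0\}$. For a symmetric $2$-tensor $h$ let
\[
\cL h=\frac{d}{ds}\Big|_{s=0}\big(\Ric(g_0+sh)-(n-1)(g_0+sh)\big).
\]
The formula for a conformal change of metric gives
\begin{equation}\label{conf}
\cL(-2ug_0)=(n-2)D^2u+\big(\Delta u+2(n-1)u\big)g_0 .
\end{equation}
Theorem \ref{counter} will follow once we have a smooth tensor $h$ on $\Sp^n_+$ and a smooth function $f$ on $\Sigma$ such that
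\begin{equation}\label{goal}
\cL h>0,\qquad h|_{T\Sigma}=f^2g_0-df\otimes df,\qquad\Delta_\Sigma f+(n-1)f>0 .
\end{equation}
In this section we solve a version of (\ref{goal}) with a singularity along a great circle of $\Sigma$.

Write the points of $\Sp^n\subset\mathbb{R}^2\times\mathbb{R}^{n-1}$ as $(\sqrt{1-\rho^2}\,e^{i\theta},\rho\,\omega)$, where $0\leq\rho\leq1$ and $\omega\in\Sp^{n-2}$. The great circle $\Gamma=\{\rho=0\}$ lies in $\Sigma$. Put
\[
a=\frac{n-3}{2}>0,\qquad V=1-\rho^2 .
\]
Then $g_0=g_\rho+g_\theta+g_\omega$, where
\[
g_\rho=V^{-1}d\rho^2,\qquad g_\theta=V\,d\theta^2,\qquad g_\omega=\rho^2g_{\Sp^{n-2}} .
\]
Both $\rho$ and $g_\omega$ are smooth on $\Sp^n\setminus\Gamma$, and
\begin{equation}\label{hess}
D^2\rho=-\rho g_0+\rho^{-1}g_\omega,\qquad D^2t=-tg_0 .
\end{equation}

\begin{proposition}\label{singular}
On $\Sp^n_+\setminus\Gamma$ there are a smooth symmetric $2$-tensor $h$ and a smooth function $f$ such that, for some $\kappa>0$,
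\begin{align}
\cL h&\geq\kappa\rho^{-2a-2}g_0,\label{s1}\\
h-f^2g_0+df\otimes df&\geq\kappa\rho^{-2a}g_0,\label{s2}\\
\tr_W(D^2f+fg_0)&\geq\kappa\rho^{-a-1}\quad\text{for every tangent hyperplane }W.\label{s3}
\end{align}
Moreover $|\nabla^ih|=O(\rho^{-2a-i})$ for $i\leq2$, $f=O(\rho^{-a})$, and $|\nabla f|+|D^2f|=O(\rho^{-a-1})$.
\end{proposition}

We need three lemmas. The first supplies infinitesimal Einstein deformations.

\begin{lemma}\label{einstein}
Let $y$ be a smooth function on $(0,1]$ with $y(1)=1$. Then
\[
h[y]=\left(\frac{y-\rho^{-2a}}{V}+\rho y'\right)g_\rho+\left(\frac{\rho^{-2a}-\rho^2y}{V}-2a-1\right)g_\theta+y\,g_\omega
\]
is smooth on $\Sp^n\setminus\Gamma$ and satisfies $\cL h[y]=0$. At $\rho=1$ the first two coefficients both equal $y'(1)/2-a$.
\end{lemma}

\begin{proof}
The three coefficients $h_1,h_2,h_3$ are smooth on $(0,1]$, and l'H\^opital's rule gives the values at $\rho=1$. Smoothness of the tensor follows by writing it as
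\[
h_2(g_0-g_\omega)+h_3g_\omega+V^{-1}(h_1-h_2)\,d\rho^2 .
\]
The Riemannian Schwarzschild--de Sitter metrics
\[
U^{-1}dr^2+U\,d\tau^2+r^2g_{\Sp^{n-2}},\qquad U=1-r^2-2mr^{3-n},
\]
are Einstein with constant $n-1$ wherever $U>0$. Substitute
\[
r=\sqrt{1+s}\,\rho,\qquad\tau=\frac{\sqrt{1+s}}{1+(a+1)s}\,\theta,\qquad2m=-s(1+s)^a .
\]
Then $U=V(1+sq)$ with $q=(\rho^{-2a}-\rho^2)/V$. On $\{0<\rho<1\}$ we obtain a family of Einstein metrics which equals $g_0$ at $s=0$. Its derivative there is
\[
(1-q)g_\rho+(q-2a-1)g_\theta+g_\omega=h[1].
\]
Hence $\cL h[1]=0$. Finally $h[y]-h[1]$ is the Lie derivative of $g_0$ along $\frac12(y-1)\rho\,\partial_\rho$, and $\cL$ annihilates Lie derivatives of $g_0$.
\end{proof}

Next define $w$ on $(0,1]$ by
\[
w(1)=1,\qquad w'=\left(1+\frac a2\right)\rho^{-a}+\frac a2\,\rho .
\]

\begin{lemma}\label{ode}
The functions
\begin{align*}
P&=Vw''+(2aV/\rho-2\rho)w'+(2a+2)w,\\
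Q&=(\rho w+Vw')^2-\rho^{-2a},\\
T&=\rho^{-2a}-(2a+1)V-w^2
\end{align*}
vanish at $\rho=1$ and are positive on $(0,1)$. As $\rho\to0$, each of $\rho^{a+1}P$, $\rho^{2a}Q$ and $\rho^{2a}T$ has a positive limit.
\end{lemma}

\begin{proof}
The values at $1$ follow from $w'(1)=a+1$. Since $w=o(\rho^{-a})$, the three limits are $a(1+a/2)$, $(1+a/2)^2-1$ and $1$.

Put $\mu=w+Vw'/\rho$, so that $Q=\rho^2(\mu^2-\rho^{-2a-2})$. Direct computation gives
\begin{align*}
P'&=-\frac{a(a+2)}{2}\rho^{-a}\left[(a+1)\rho^{-2}+2\rho^{a+1}-(a+3)\right],\\
(\mu-\rho^{-a-1})'&=-\frac a2\rho^{-a}\left[(a+1)\rho^{-2}+\rho^{a+1}-(a+2)\right].
\end{align*}
Both brackets are strictly decreasing on $(0,1]$ and vanish at $1$. Hence $P>0$ and $\mu>\rho^{-a-1}$ on $(0,1)$, and so $Q>0$ there.

For $T$ we have $T'(1)=0$ and
\[
\tfrac12T''=(2a+1)(a\rho^{-2a-2}+1)-w'^2-ww'' .
\]
By the inequality of arithmetic and geometric means,
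\begin{equation}\label{amgm}
0<w'\leq(a+1)\rho^{-a}\leq a\rho^{-a-1}+1 .
\end{equation}
The Cauchy--Schwarz inequality then gives $w'^2\leq(a+1)(a\rho^{-2a-2}+1)$. Integrating (\ref{amgm}) gives $w\geq1-\rho^{-a}$. Since $-a(a+1)\rho^{-a-1}\leq w''<0$, another use of (\ref{amgm}) yields
\[
ww''\leq a(a+1)\rho^{-a-1}(\rho^{-a}-1)\leq a^2\rho^{-2a-2}.
\]
Therefore $T''\geq2a$, and $T>0$ on $(0,1)$.
\end{proof}

\begin{lemma}\label{barrier}
Let $v=\rho+2t$ and $u=v^{-2a}$. On $\Sp^n_+\setminus\Gamma$ we have $\rho\leq v\leq3\rho$ and
\[
\cL(-2ug_0)\geq6a(n-2)v^{-2a-2}g_0 .
\]
\end{lemma}

\begin{proof}
The first assertion holds because $0\leq t\leq\rho$. By (\ref{hess}) and $2a+1=n-2$,
\[
D^2u=2av^{-2a-2}\left[(n-2)\,dv\otimes dv+v^2g_0-(v/\rho)g_\omega\right].
\]
Since $g_\omega\leq g_0$ and $\tr g_\omega=n-2$, it follows that
\[
(n-2)D^2u+(\Delta u)g_0\geq2a(n-2)v^{-2a-2}\left(|\nabla v|^2+v^2-2v/\rho\right)g_0 .
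\]
Here $|\nabla v|^2+v^2=5+4t/\rho$ and $2v/\rho=2+4t/\rho$. Now apply (\ref{conf}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{singular}]
Regard $w=w(\rho)$ as a function on $\Sp^n\setminus\Gamma$. As $dw\otimes dw=Vw'^2g_\rho$, we have
\[
h[w^2]-w^2g_0+dw\otimes dw=\frac QV\,g_\rho+\frac TV\,g_\theta .
\]
By Lemma \ref{ode} both coefficients are nonnegative. Outside any neighborhood of $\rho=1$ they are bounded below by a positive multiple of $\rho^{-2a}$.

Choose a smooth function $y>0$ on $(0,1]$ with $y=\rho^{-2a}$ near $0$, $y(1)=1$ and $y'(1)>2a$. Then $h[y]$ is positive definite near $\rho=1$. Its coefficients are $O(\rho^{-2a})$, and that of $g_\omega$ is at least a positive multiple of $\rho^{-2a}$. So for small $\alpha>0$ there is $\kappa_1>0$ with
\begin{equation}\label{margin}
h[w^2]+\alpha h[y]-w^2g_0+dw\otimes dw\geq\kappa_1\rho^{-2a}g_0 .
\end{equation}
With $u$ as in Lemma \ref{barrier}, set
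\[
h=h[w^2]+\alpha h[y]-2\beta ug_0,\qquad f=w+\beta .
\]
For small $\beta>0$, (\ref{s2}) follows from (\ref{margin}), because $u$ and $w$ are $O(\rho^{-2a})$. Lemmas \ref{einstein} and \ref{barrier} give (\ref{s1}).

By (\ref{hess}), the eigenvalues of $D^2w+wg_0$ are
\[
w-\rho w'+Vw''\ \leq\ w-\rho w'\ \leq\ w+Vw'/\rho,
\]
the last with multiplicity $n-2$. The sum of the $n-1$ smallest is $P$. Hence
\[
\tr_W(D^2f+fg_0)\geq P+(n-1)\beta,
\]
and (\ref{s3}) follows from Lemma \ref{ode}. The growth bounds can be read off from the formulas, since the $i$-th covariant derivatives of $g_\rho,g_\theta,g_\omega$ are $O(\rho^{-i})$ near $\Gamma$.
\end{proof}

\section{The proof of Theorem \ref{counter}}

We first move the singular circle out of the hemisphere.

\begin{lemma}\label{smooth}
There are $\hat h$ and $\hat f$, smooth on the closed hemisphere, such that $\cL\hat h>0$ and $\hat h>\hat f^2g_0-d\hat f\otimes d\hat f$ on $\Sp^n_+$, and $\Delta_\Sigma\hat f+(n-1)\hat f>0$ on $\Sigma$.
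\end{lemma}

\begin{proof}
Let $\Phi_\delta$ be the flow of $\nabla t$ on $\Sp^n$. For $\delta>0$ it maps $\Sp^n_+$ into $\{t>0\}$, which misses $\Gamma$. The metric $g_\delta=(\Phi_\delta^{-1})^*g_0$ differs from $g_0$ by $O(\delta)$ in every $C^m(\Sp^n)$.

Take $h$ and $f$ from Proposition \ref{singular}, and form the left sides of (\ref{s1})--(\ref{s3}) using $g_\delta$ in place of $g_0$ throughout. They change by at most a constant times
\[
\delta\left(|h|+|\nabla h|+|\nabla^2h|\right),\qquad\delta f^2,\qquad\delta\left(|f|+|\nabla f|+|D^2f|\right),
\]
respectively. These quantities are $O(\delta\rho^{-2a-2})$, $O(\delta\rho^{-2a})$ and $O(\delta\rho^{-a-1})$. So for small $\delta$ all three expressions stay positive on $\Sp^n_+\setminus\Gamma$.

Put $\hat h=\Phi_\delta^*h$ and $\hat f=f\circ\Phi_\delta$. Since $\Phi_\delta^*g_\delta=g_0$, the three expressions formed from $\hat h$, $\hat f$ and $g_0$ are positive on $\Sp^n_+$. As $\Sigma$ is totally geodesic, the third equals $\Delta_\Sigma\hat f+(n-1)\hat f$ when $W=T\Sigma$.
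\end{proof}

The next lemma turns the boundary inequality into an equality.

\begin{lemma}\label{shrink}
Let $B$ be a smooth positive definite symmetric $2$-tensor on $\Sp^n_+$ which equals $g_0$ near the pole. Then $\cL(-e^{-Nt}B)>0$ for large $N$.
\end{lemma}

\begin{proof}
We have $D^2e^{-Nt}=e^{-Nt}(N^2dt\otimes dt+Ntg_0)\geq0$. So (\ref{conf}) gives the claim on a fixed open neighborhood of the pole, for every $N>0$. On the complement $|\nabla t|$ has a positive lower bound. The second order part of $(\cL h)_{ij}$ is
\[
\tfrac12\left(-\Delta h_{ij}-\nabla_i\nabla_j\tr h+\nabla_i\nabla^lh_{lj}+\nabla_j\nabla^lh_{li}\right).
\]
With $e=\nabla t/|\nabla t|$ we therefore get
\[
\cL(-e^{-Nt}B)=\tfrac12N^2e^{-Nt}|\nabla t|^2\left(B^\perp+(\tr B^\perp)\,e^\flat\otimes e^\flat+O(N^{-1})\right),
\]
where $B^\perp$ is the restriction of $B$ to $e^\perp$, extended by zero. The leading term is positive definite.
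\end{proof}

Using a partition of unity, choose $B$ as in Lemma \ref{shrink} and equal to $\hat h-\hat f^2g_0+d\hat f\otimes d\hat f$ near $\Sigma$. For large $N$ the pair
\[
h=\hat h-e^{-Nt}B,\qquad f=\hat f|_\Sigma
\]
solves (\ref{goal}). Extend $h$ smoothly to $\Sp^n$.

We can now construct the metrics. Let $F_\varepsilon:\Sp^n_+\to\Sp^n$ be a smooth family of embeddings such that $F_0$ is the inclusion and
\[
F_\varepsilon(x)=\cos(\varepsilon f(x))\,x+\sin(\varepsilon f(x))\,e_{n+1}\qquad\text{for }x\in\Sigma .
\]
By (\ref{goal}), the metric $F_\varepsilon^*(g_0+\varepsilon^2h)$ restricts on $T\Sigma$ to
\[
\cos^2(\varepsilon f)g_0+\varepsilon^2df\otimes df+\varepsilon^2h+O(\varepsilon^3)=g_0+\varepsilon^3E_\varepsilon ,
\]
where $E_\varepsilon$ is a smooth family of symmetric tensors on $\Sigma$. Extend it to a smooth family on $\Sp^n_+$ and put
\[
g_\varepsilon=F_\varepsilon^*(g_0+\varepsilon^2h)-\varepsilon^3E_\varepsilon .
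\]
Then $g_\varepsilon$ induces exactly the standard metric on $\Sigma$, and $g_\varepsilon\to g_0$ in $C^\infty$. The Ricci tensor commutes with pullback, so
\[
\Ric(g_\varepsilon)-(n-1)g_\varepsilon=\varepsilon^2F_\varepsilon^*(\cL h)+O(\varepsilon^3)=\varepsilon^2\cL h+O(\varepsilon^3).
\]
The boundary moves inward with speed $f$, and the first variation of mean curvature gives
\[
H(g_\varepsilon)=\varepsilon\left(\Delta_\Sigma f+(n-1)f\right)+O(\varepsilon^2).
\]
By (\ref{goal}) both are positive for small $\varepsilon>0$. This proves the first part of Theorem \ref{counter}.

It remains to make the boundary minimal. Fix one such metric $g$, and choose $\kappa>0$ with $\Ric\geq(n-1+\kappa)g$. Let $r$ be a smooth function, positive in the interior and equal to the $g$-distance from $\Sigma$ near $\Sigma$. Let $b>0$ be a smooth extension of $H/(n-1)$ to $\Sp^n_+$. Put
\[
\psi=\frac{b\,(1-e^{-Nr})}{N},\qquad\widetilde g=e^{2\psi}g .
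\]
On $\Sigma$ we have $\psi=0$ and $\partial\psi/\partial\nu=-b$. So the boundary metric is unchanged, and $\widetilde H=H+(n-1)\partial\psi/\partial\nu=0$. With derivatives taken in $g$,
\[
|\psi|+|\nabla\psi|=O(e^{-Nr}+N^{-1}),\qquad D^2\psi=-Nbe^{-Nr}dr\otimes dr+O(e^{-Nr}+N^{-1}).
\]
Insert these into
\[
\widetilde\Ric=\Ric-(n-2)(D^2\psi-d\psi\otimes d\psi)-\left(\Delta\psi+(n-2)|\nabla\psi|^2\right)g .
\]
With a constant $A$ independent of $N$ we obtain
\[
\widetilde\Ric-(n-1)\widetilde g\geq\left(\kappa+(Nb|\nabla r|^2-A)e^{-Nr}-\frac AN\right)g .
\]
For large $N$ the middle term is nonnegative on a fixed collar where $|\nabla r|=1$, and outside this collar it tends to zero uniformly. Hence $\widetilde\Ric>(n-1)\widetilde g$ for large $N$, and the proof of Theorem \ref{counter} is complete.

\begin{thebibliography}{BCGS}

\bibitem[BCGS]{BCGS} R. Bartolo, E. Caponio, A. V. Germinario and M. S\'anchez, Convex domains of Finsler and Riemannian manifolds, Calc. Var. Partial Differential Equations 40 (2011), 335--356.

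\bibitem[Bi]{Bi} R. L. Bishop, Infinitesimal convexity implies local convexity, Indiana Univ. Math. J. 24 (1974), 169--172.

\bibitem[BMN]{BMN} S. Brendle, F. C. Marques and A. Neves, Deformations of the hemisphere that increase scalar curvature, Invent. Math. 185 (2011), 175--197.

\bibitem[F]{F} T. Frankel, On the fundamental group of a compact minimal submanifold, Ann. of Math. 83 (1966), 68--73.

\bibitem[GLZ]{GLZ} J. Ge, M. Lai and Y. Zhu, Saddle Codazzi tensor on spheres and hemisphere rigidity, arXiv:2610.25035.

\bibitem[HW]{HW} F. Hang and X. Wang, Rigidity theorems for compact manifolds with boundary and positive Ricci curvature, J. Geom. Anal. 19 (2009), 628--642; arXiv:0911.0380.

\bibitem[Hu]{Hu} G. Huisken, A distance comparison principle for evolving curves, Asian J. Math. 2 (1998), 127--133.

\bibitem[K]{K} W. Klingenberg, Riemannian Geometry, 2nd edition, de Gruyter, 1995.

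\bibitem[L]{L} M. Lai, A note on Hang-Wang's hemisphere rigidity theorem, arXiv:1905.01870.

\bibitem[MW]{MW} P. Miao and X. Wang, Boundary effect of Ricci curvature, J. Differential Geom. 103 (2016), 59--82. Theorem numbers refer to arXiv:1408.2711.

\bibitem[T]{T} V. A. Toponogov, Evaluation of the length of a closed geodesic on a convex surface, Dokl. Akad. Nauk SSSR 124 (1959), 282--284.

\bibitem[W]{W} X. Wang, On compact Riemannian manifolds with convex boundary and Ricci curvature bounded from below, arXiv:1908.03069.

\bibitem[X]{X} C. Xia, Rigidity of compact manifolds with boundary and nonnegative Ricci curvature, Proc. Amer. Math. Soc. 125 (1997), 1801--1806.

\end{thebibliography}
\end{document}
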